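\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{example}{\bf Example}

\title{Quenched disorder chaos by integration along a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the quenched disorder chaos theorem of Chen and Panchenko, which extends a result of Chatterjee on the bond overlap in the Edwards-Anderson model. Along a suitable line in the space of couplings, the relevant thermal variance is the derivative of a bounded function, and the theorem follows by integrating this derivative. No Gaussian integration by parts and no computation with replicas is needed. The proof covers the theorem in full generality. It gives a constant that is more than five times smaller and is optimal when the two disorders are independent.
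\end{abstract}

\section{Introduction}

This note concerns an inequality found by Chatterjee \cite{Chatt09} and extended by Chen and Panchenko \cite{CP}. It is easiest to describe for two Edwards-Anderson models on a finite graph $(V,E)$, with the Gibbs measures
\[
G_k(\sigma)=\frac{1}{Z_k}\exp\Bigl(\beta_k\sum_{(i,j)\in E}g^k_{i,j}\sigma_i\sigma_j\Bigr),
\qquad \sigma\in\{-1,+1\}^V,\quad k=1,2.
\]
Here $\beta_1,\beta_2>0$, and each edge carries, independently of the others, a Gaussian pair $(g^1_{i,j},g^2_{i,j})$ with standard marginals and correlation $t$. Draw $(\sigma,\rho)$ from $G_1\times G_2$, write $\la\,\cdot\,\ra$ for the corresponding average, and let
\[
Q=\frac{1}{|E|}\sum_{(i,j)\in E}\sigma_i\sigma_j\rho_i\rho_j
\]
be the bond overlap. Quenched disorder chaos means that, on a large graph, $Q$ is close to $\la Q\ra$ as soon as $t<1$.

For $\beta_1=\beta_2=\beta$ and $0<t<1$, Theorem 1.7 in \cite{Chatt09}, in the parametrization of \cite{CP}, states that
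\begin{equation}\label{eqChatt}
\e\bigl\la (Q-\la Q\ra)^2\bigr\ra\le \frac{2\sqrt2}{\beta t^{1/4}\sqrt{|E|\log(1/t)}}.
\end{equation}
Its proof rests on the complete monotonicity of the mean overlap along the Ornstein-Uhlenbeck flow. Chen and Panchenko \cite[Theorem 1]{CP} allowed two different temperatures and a general class of Hamiltonians, and showed that for $0\le t<1$,
\begin{equation}\label{eqCP}
\e\bigl\la (Q-\la Q\ra)^2\bigr\ra\le \frac{4(\beta_1+\beta_2)}{\beta_1\beta_2\sqrt{|E|(1-t)}}.
\end{equation}
Theirs is the simplest earlier proof known to us. It splits the two Hamiltonians into three independent fields, evaluates the field private to one system at a replica of the other, and applies Gaussian integration by parts to the product of this quantity with the overlap. The resulting estimates are then chained through the overlaps of four replicas. Auffinger and Chen \cite[Section 3]{AC} carried the same scheme over to non-Gaussian disorder, at the price of an error term.

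We will show that these steps can be dispensed with, and that for $|t|<1$,
\begin{equation}\label{eqNew}
\e\bigl\la (Q-\la Q\ra)^2\bigr\ra\le \sqrt{\frac2\pi}\,\frac{\beta_1+\beta_2}{\beta_1\beta_2\sqrt{|E|(1-t^2)}}.
\end{equation}
This implies (\ref{eqCP}), and also (\ref{eqChatt}), because $\sqrt t\log(1/t)\le 1-t$ for $0<t<1$.

The idea is as follows. Once $\rho$ is frozen, $Q$ is a magnetization of the first system, and the component of $g^1$ along the vector $(\rho_i\rho_j)$ is the external field conjugate to it. As this field runs through the real line, the mean of $Q$ grows at a rate equal to $\beta_1|E|$ times the variance of $Q$, and it can grow by at most $2$ in total. Even given $g^2$, the field is spread over a window of width $\sqrt{(1-t^2)/|E|}$. The variance is therefore small on average.

The ingredients are classical. Integrating a susceptibility over an external field is a standard way to bound thermal fluctuations; see, for instance, Barbier, Chan and Macris \cite[Section 3.2]{BCM}, where the field is an added perturbation. Singling out the constant component of a Gaussian field is familiar from work on the Imry-Ma phenomenon that goes back to Aizenman and Wehr \cite{AW}; see Dario, Harel and Peled \cite{DHP}. Integrating the derivative of a bounded monotone function against a bounded density is also the mechanism of Wegner's estimate \cite{Wegner}. From \cite{CP} we keep the general setting and the plan of using, for each system in turn, the randomness that the other does not see. Our point is that this randomness already contains the field conjugate to the overlap, so that the classical argument applies directly.

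Section \ref{SecChaos} contains the general theorem, its proof, and examples, one of which shows that $\sqrt{2/\pi}$ cannot be lowered. Section \ref{SecMag} records the version for one system.

\section{Quenched disorder chaos}\label{SecChaos}

We work in the setting of \cite[Section 2]{CP}. Let $(\Sigma,\mathcal F)$ be a measurable space, $E$ a nonempty finite set, and
\[
f=(f_e)_{e\in E}:\Sigma\to[-1,1]^E
\]
a measurable map. Let $g^1,g^2$ be random vectors in $\Reals^E$ such that the pairs $(g^1_e,g^2_e)$, $e\in E$, are independent centered Gaussian vectors with unit variances and correlation $t$. Given $\gamma_1,\gamma_2>0$ and nonzero finite measures $\mu_1,\mu_2$ on $\Sigma$, define the probability measures
\[
dG_k(\sigma)=\frac{1}{Z_k}\exp\bigl(\gamma_k\, g^k\cdot f(\sigma)\bigr)\,d\mu_k(\sigma),\qquad k=1,2,
\]
where the dot is the scalar product in $\Reals^E$. The triple $(f,\mu_1,\mu_2)$ may be random, provided that it is independent of $(g^1,g^2)$. If $E$ is random too, as in diluted models, the theorem is applied conditionally on $E$. The overlap is
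\[
Q(\sigma,\rho)=\frac{f(\sigma)\cdot f(\rho)}{|E|}.
\]
We write $\la\,\cdot\,\ra$ for the average over $(\sigma,\rho)$ under $G_1\times G_2$, and $\Var_G$ for the variance under a probability measure $G$.

\begin{theorem}\label{ThMain}
For all $\gamma_1,\gamma_2>0$ and $t\in(-1,1)$,
\begin{equation}\label{eqMain}
\e\bigl\la (Q-\la Q\ra)^2\bigr\ra\le \sqrt{\frac2\pi}\,\frac{\gamma_1+\gamma_2}{\gamma_1\gamma_2\sqrt{|E|(1-t^2)}}.
\end{equation}
\end{theorem}

\noindent
For $t\in[0,1)$ we have $1-t^2\ge 1-t$, and $\sqrt{2/\pi}<4/5$. Thus (\ref{eqMain}) contains Theorem 1 of \cite{CP}, whose bound is $4(\gamma_1+\gamma_2)/(\gamma_1\gamma_2\sqrt{|E|(1-t)})$.

\begin{proof}
By conditioning, we may take $f,\mu_1,\mu_2$ to be non-random. Put $n=|E|$ and, for $a\in[-1,1]^E$, let $q_a=a\cdot f/n$, so that $|q_a|\le1$. We first show that, for every such $a$ and every value of $g^2$,
\begin{equation}\label{eqKey}
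\e\bigl[\Var_{G_1}(q_a)\bigm| g^2\bigr]\le\frac{c}{\gamma_1},
\qquad\text{where}\quad c=\sqrt{\frac{2}{\pi n(1-t^2)}}.
\end{equation}
We may assume that $a\neq0$. Given $g^2$, the vector $g^1$ is Gaussian with mean $tg^2$ and covariance $(1-t^2)I$. Write $g^1=\xi a+y$ with $y\perp a$. Under the conditional law, $\xi$ is independent of $y$ and is Gaussian with variance $(1-t^2)/\|a\|_2^2\ge(1-t^2)/n$. Its density is therefore at most $nc/2$.

Fix $y$, and let $G^x$ be the measure $G_1$ at $g^1=xa+y$. Its density with respect to $\mu_1$ is proportional to $\exp(\gamma_1nx\,q_a+\gamma_1y\cdot f)$. Since $f$ is bounded and $\mu_1$ is finite, we can differentiate under the integral sign to get
\[
\frac{d}{dx}\int q_a\,dG^x=\gamma_1 n\Var_{G^x}(q_a).
\]
The function being differentiated takes values in $[-1,1]$, so
\[
\int_{\Reals}\Var_{G^x}(q_a)\,dx\le\frac{2}{\gamma_1n}.
\]
Multiplying by the bound $nc/2$ on the density of $\xi$ and averaging over $y$ gives (\ref{eqKey}).

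Now $Q(\sigma,\rho)=q_{f(\rho)}(\sigma)$, and the $G_1$-average of this function of $\sigma$ is $q_b(\rho)$, where $b=\int f\,dG_1\in[-1,1]^E$. By the law of total variance,
\[
\bigl\la (Q-\la Q\ra)^2\bigr\ra=\int\Var_{G_1}(q_{f(\rho)})\,dG_2(\rho)+\Var_{G_2}(q_b).
\]
The measure $G_2$ depends only on $g^2$, so by Fubini's theorem and (\ref{eqKey}) the first term has expectation at most $c/\gamma_1$. The vector $b$ depends only on $g^1$, so by (\ref{eqKey}) with the two systems exchanged the second term has expectation at most $c/\gamma_2$. The sum of these bounds is (\ref{eqMain}).
\end{proof}

The hypotheses are those of \cite{CP}, so all the applications given there carry over with the new constant. We recall two of them, and then show that the constant is attained.

\begin{example}[Edwards-Anderson model]\rm
Take $E$ to be the edge set, $f_{(i,j)}(\sigma)=\sigma_i\sigma_j$, $\gamma_k=\beta_k$, and $\mu_k$ the counting measure on $\{-1,+1\}^V$. Then (\ref{eqMain}) becomes (\ref{eqNew}). External fields independent of the couplings can be included in $\mu_1$ and $\mu_2$.
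\end{example}

\begin{example}[Mixed $p$-spin model]\rm
Suppose that, for some $p\geq 1$, the Hamiltonian of system $k$ on $\{-1,+1\}^N$ contains the term
\[
\frac{\beta_{k,p}}{N^{(p-1)/2}}\sum_{i_1,\ldots,i_p\le N}g^k_{i_1,\ldots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},\qquad \beta_{k,p}>0,
\]
where the couplings of the two systems have correlation $t_p\in(-1,1)$ and are independent of all the remaining terms. Absorb those terms into $\mu_k$, and take $E=\{1,\ldots,N\}^p$, $f_{(i_1,\ldots,i_p)}(\sigma)=\sigma_{i_1}\cdots\sigma_{i_p}$ and $\gamma_k=\beta_{k,p}N^{-(p-1)/2}$. Then $Q=R^p$ for the site overlap $R=N^{-1}\sum_{i}\sigma_i\rho_i$, and
\[
\e\bigl\la (R^p-\la R^p\ra)^2\bigr\ra\le\sqrt{\frac2\pi}\,\frac{\beta_{1,p}+\beta_{2,p}}{\beta_{1,p}\beta_{2,p}\sqrt{N(1-t_p^2)}}.
\]
\end{example}

\begin{example}[Optimality of the constant]\rm
Let $\Sigma=\{-1,+1\}$ with the counting measure, $f_e(\sigma)=\sigma$ for all $e$, $|E|=n$ and $t=0$. Then $Q=\sigma\rho$, and the mean spin of system $k$ is $\tanh(\gamma_k\sqrt n\,z_k)$, where $z_k=n^{-1/2}\sum_e g^k_e$ are independent standard Gaussian variables. Hence
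\[
\e\bigl\la (Q-\la Q\ra)^2\bigr\ra=1-(1-\delta_1)(1-\delta_2),
\qquad \delta_k=\e\cosh^{-2}(\gamma_k\sqrt n\,z_k).
\]
As $n\to\infty$, monotone convergence gives
\[
\gamma_k\sqrt n\,\delta_k=\frac1{\sqrt{2\pi}}\int_\Reals\frac{e^{-x^2/(2\gamma_k^2n)}}{\cosh^2x}\,dx\longrightarrow\sqrt{\frac2\pi}.
\]
So, for any fixed $\gamma_1$ and $\gamma_2$, the ratio of the two sides of (\ref{eqMain}) tends to $1$. We make no claim of optimality for $t\ne0$.
\end{example}

\section{Self-averaging of the magnetization}\label{SecMag}

The estimate (\ref{eqKey}) is at heart a statement about one system. Let $g$ be a standard Gaussian vector in $\Reals^E$, independent of $(f,\mu)$, let $\gamma>0$, and let $G$ be the probability measure proportional to $\exp(\gamma\,g\cdot f)\,d\mu$. For a fixed $a\in\Reals^E$, consider the weighted magnetization $m=a\cdot f$.

\begin{theorem}\label{ThMag}
We have
\[
\e\Var_G(m)\le\sqrt{\frac2\pi}\,\frac{\|a\|_1\|a\|_2}{\gamma}.
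\]
\end{theorem}

\begin{proof}
Condition on $(f,\mu)$, assume that $a\ne0$, and write $g=\xi a+y$ with $y\perp a$. For fixed $y$, the mean $\int m\,dG$ lies in $[-\|a\|_1,\|a\|_1]$ and has derivative $\gamma\Var_G(m)$ in $\xi$. The Lebesgue integral of $\Var_G(m)$ in $\xi$ is therefore at most $2\|a\|_1/\gamma$. Finally, $\xi$ is independent of $y$ and its density is at most $\|a\|_2/\sqrt{2\pi}$.
\end{proof}

\noindent
\textbf{Remark.} Up to the factor $\sqrt{2/\pi}$, this is Theorem 2 of \cite{CP}. It is proved there by a separate integration by parts, which would also yield this factor if the first absolute moment of a Gaussian were evaluated exactly. The proof of Theorem \ref{ThMain} shows that the two results are not merely parallel: disorder chaos for two systems is the self-averaging of a magnetization in each of them, conditionally on the other.

\end{document}
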